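\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\seq}[1]{\langle #1\rangle_n}

\title{On Positivity and Minimality for Degree-1 Holonomic Sequences of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

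\begin{document}
\maketitle

\begin{abstract}
A holonomic sequence has \emph{degree~1} if it obeys a linear recurrence whose coefficients are linear in the index. At order two, Kenison et al.\ reduced the Positivity and Minimality Problems for such sequences to zero tests for periods and related integrals. Positivity has since been shown decidable at order two when the characteristic roots are distinct and rational.

In this paper we treat recurrences of every order, with real algebraic data, simple non-zero characteristic roots and rational exponents. First, we prove that Minimality is decidable, and that Positivity is decidable unless a root of rational angle and a root of irrational angle share a modulus. Second, we determine exactly which of these recurrences have an algebraic minimal solution. It follows that Gauss's continued fraction, for an irreducible non-algebraic hypergeometric function with rational parameters, is transcendental at every non-zero algebraic point of the cut plane. We also disprove a conjecture of Zudilin on rational minimal solutions, and obtain a non-uniform decidability result for a repeated root at order two. All results are unconditional.
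\end{abstract}

\section{Introduction}

A sequence is \emph{holonomic} (or \emph{P-recursive}) when it solves a linear recurrence with polynomial coefficients. After constant coefficients, the first case to consider is that of coefficients linear in the index. It includes the Motzkin and Schr\"oder numbers, the values of the Legendre polynomials at a fixed point, and many of the classical continued fractions.

Formally, a \emph{degree-1 recurrence of order $k\ge2$} is a relation
\begin{equation}\label{eq:rec}
\sum_{j=0}^{k}(a_jn+b_j)\,u_{n+j}=0\qquad(n\in\N=\{0,1,\dots\}),
\end{equation}
in which $a_0n+b_0$ and $a_kn+b_k$ have no zero in $\N$. The $a_j$, the $b_j$ and the initial values will be real algebraic numbers. Put
\[
A(t)=\sum_j a_jt^j,\qquad B(t)=\sum_j b_jt^j .
\]
We call \eqref{eq:rec} \emph{regular} if $A$ has $k$ distinct non-zero roots $\lambda_1,\dots,\lambda_k$, the \emph{characteristic roots}. Its \emph{exponents} are then the residues of $B\,dt/(tA)$ at $0,\lambda_1,\dots,\lambda_k,\infty$. They are rational whenever the coefficients and the roots are rational. They are also rational for many recurrences with irrational roots, for instance for every regular recurrence
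\[
(n+\alpha)u_{n+2}=b\,(2n+\alpha+\gamma)u_{n+1}+c\,(n+\gamma)u_n\qquad(\alpha,\gamma\in\Q).
\]

The \emph{Positivity Problem} asks whether $u_n\ge0$ for all $n$, and the \emph{Ultimate Positivity Problem} asks the same for all large $n$. The \emph{Minimality Problem} asks whether $\seq{u_n}$ is asymptotically negligible against every solution not proportional to it.

Kenison et al.~\cite{K20} studied \eqref{eq:rec} for $k=2$. They reduced Positivity to Minimality, and Minimality to the vanishing of a period, an exponential period or a period-like integral. For decidability they appealed to conjectures of Kontsevich and Zagier and of Zudilin, and they left higher orders open. The first reduction was later extended to second-order recurrences of any degree~\cite{K21}; see also \cite{NOW,HK}. At higher orders there are procedures that terminate for generic initial values \cite{KP,IS,Hag}. The strongest complete decision procedure that we know of for degree-1 recurrences is that of \cite{K26}. It decides Positivity for $k=2$ when the characteristic roots are distinct and rational (there, one root may be zero), by means of E-functions and of the algorithm for 1-periods due to Sert\"oz, Ouaknine and Worrell~\cite{SOW}.

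We take from \cite{K20} the use of the generating function, and from \cite{K26} the use of \cite{SOW} as a zero test. At higher order a solution may lose any number of its dominant components, and different components may cancel on a residue class, so one zero test no longer suffices. We also go beyond testing. By combining the analytic subgroup theorem with the fact that certain integrands are positive, we find all the recurrences for which Minimality has a positive instance.

\medskip
\noindent\textbf{\textsf{Main results.}}
Say that $\lambda\in\C^*$ has \emph{rational angle} if some power $\lambda^M$ with $M\ge1$ is a positive real. Call a regular recurrence \emph{separated} if no root of rational angle has the same modulus as a root of irrational angle. This holds if all roots are real, and it always holds at order two. For regular recurrences with rational exponents, of any order, we prove the following.
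\begin{enumerate}
\item Positivity and Ultimate Positivity are decidable for separated recurrences (Theorem~\ref{thm:pos}). Without separation, the problem contains Positivity for all constant-coefficient recurrences (Remark~\ref{rem:lrs}).
\item Minimality is decidable (Theorem~\ref{thm:min}). Moreover, when a minimal solution exists, an explicit condition on the exponents tells whether it can be taken algebraic (Theorem~\ref{thm:crit}). For Gauss's continued fraction this settles, in the irreducible case with rational parameters, the transcendence question raised in \cite[Section~5]{K20} (Corollary~\ref{cor:gauss}).
\end{enumerate}
Two further results concern order two.
\begin{enumerate}\setcounter{enumi}{2}
\item The conjecture of Zudilin~\cite{Zud} used in \cite{K20} is false, both in that form and in its original form (Proposition~\ref{prop:zud}).
\item For a repeated root, outside the logarithmic case, each class of parameters modulo $\Z$ has at most one exceptional argument. This gives decidability for parameters of bounded denominator, non-uniformly in the bound (Theorem~\ref{thm:rep}).
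\end{enumerate}
We do not prove decidability for all second-order, degree-1 sequences. Section~\ref{sec:concl} describes what remains.

\section{Preliminaries}

\subsection{Regular recurrences}

Let \eqref{eq:rec} be regular and put $\Sigma=\{0,\lambda_1,\dots,\lambda_k,\infty\}$. We write $\nu_s$ for the exponent at $s\in\Sigma$, and abbreviate $\nu_{\lambda_i}$ to $\nu_i$. Thus
\[
\nu_0=\frac{b_0}{a_0},\qquad \nu_i=\frac{B(\lambda_i)}{\lambda_iA'(\lambda_i)},\qquad \nu_\infty=-\frac{b_k}{a_k},\qquad \sum_{s\in\Sigma}\nu_s=0 .
\]
Until the end of Section~\ref{sec:min} the exponents are rational, and $N$ is their least common denominator. Shifting the index by $m$ replaces $B$ by $B+mA$, so it adds $m$ to $\nu_0$ and subtracts $m$ from $\nu_\infty$. It is a bijection on solutions and changes our problems only by finitely many terms. We therefore assume that
\begin{equation}\label{eq:norm}
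\nu_0>0\quad\text{and}\quad\nu_\infty<-k .
\end{equation}
Define
\[
w(t)=t^{\nu_0}\prod_{i=1}^k(1-t/\lambda_i)^{\nu_i},\qquad \omega=\frac{w(t)\,dt}{tA(t)} .
\]
Then $w$ is an algebraic function with $w'/w=B/(tA)$, and for each polynomial $T$ we have
\begin{equation}\label{eq:exact}
d(Tw)=(tAT'+BT)\,\omega .
\end{equation}

\subsection{A basis of solutions}

We use the classical method of Laplace. Choose a polygonal arc from $0$ to $\lambda_i$ that meets no other root, lies in $|t|<|\lambda_i|$ except for its end point, and ends radially. If $\nu_i$ is a positive integer, let $\cC_i$ be this arc. Otherwise let $\cC_i$ follow the arc from $0$, circle once around $\lambda_i$, and return to $0$. Put
\[
y^{(i)}_n=\int_{\cC_i}t^n\omega,\qquad \|v\|_n=\max_{0\le j<k}|v_{n+j}| .
\]

\begin{lemma}\label{lem:basis}
The sequences $y^{(1)},\dots,y^{(k)}$ form a basis of the complex solutions of \eqref{eq:rec}. If $v=\sum c_iy^{(i)}\ne0$, then $\|v\|_n\asymp\max_{c_i\neq0}|\lambda_i|^nn^{-\nu_i}$.
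\end{lemma}

\begin{proof}
The function $t^nw$ vanishes at both ends of $\cC_i$, so \eqref{eq:exact} with $T=t^n$ shows that $y^{(i)}$ is a solution. Near $t=\lambda_i$, the substitution $t=\lambda_ie^{-\tau}$ gives $t^n\omega=\lambda_i^ne^{-n\tau}\tau^{\nu_i-1}g(\tau)\,d\tau$, with $g$ holomorphic and $g(0)\neq0$. The rest of the contour contributes an exponentially smaller amount. By Watson's lemma and its version for loops \cite[Chapters 3 and 4]{Olv}, we get $y^{(i)}_n\sim\kappa_i\lambda_i^nn^{-\nu_i}$. Here $\kappa_i$ is a non-zero multiple of $\Gamma(\nu_i)$ for an arc and of $1/\Gamma(1-\nu_i)$ for a loop, so $\kappa_i\ne0$. Hence the matrix $(y^{(i)}_{n+j}/y^{(i)}_n)_{j,i}$ tends to the invertible matrix $(\lambda_i^j)_{j,i}$, and both claims follow.
\end{proof}

A non-zero real solution $u$ is \emph{minimal} if $\|u\|_n/\|v\|_n\to0$ for every real solution $v$ not proportional to $u$. Order the pairs $(|\lambda_i|,-\nu_i)$ lexicographically. The solutions of least growth, together with $0$, form a space that is stable under complex conjugation. So by Lemma~\ref{lem:basis}, a minimal solution exists if and only if the least pair occurs for exactly one $i$. In that case $\lambda_i$ is real, we call it the \emph{minimal root}, and the minimal solutions are the non-zero real sequences proportional to $y^{(i)}$. For $k=2$ this agrees with the condition $u_n/v_n\to0$ used in \cite{K20}.

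\subsection{Periods of curves}

A \emph{1-period} is the integral of a rational differential on a curve over $\Qb$, along a chain that avoids its poles and has algebraic boundary. A convergent integral of an algebraic function along a polygonal path with algebraic vertices is a 1-period, as is every algebraic number.

\begin{theorem}[Sert\"oz, Ouaknine and Worrell \cite{SOW}]\label{thm:sow}
There is an algorithm that, given finitely many 1-periods by their curves, differentials and chains, computes the $\Qb$-linear relations among them.
\end{theorem}

Let $X$ be a smooth projective curve over $\Qb$, let $Y\subset X$ be an affine open subset, and let $D\subset Y(\Qb)$ be finite. The space $H^1_{\dR}(Y,D)$ consists of the regular differentials on $Y$, modulo the forms $df$ with $f\in\mathcal O(Y)$ vanishing on $D$. Integration identifies its complexification with that of $H=H^1(Y,D;\Q)$. The latter is a mixed Hodge structure with types among $(0,0),(1,0),(0,1),(1,1)$; see \cite{Del,HW}. We need three standard facts about its weight filtration $\sW$ and its Hodge filtration $\sF$.
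\begin{itemize}
\item The classes $df$ with $f\in\mathcal O(Y)$ lie in $\sW_0$.
\item Differentials regular on $Y$, with at most simple poles on $X\setminus Y$, lie in $\sF^1$.
\item Differentials regular on all of $X$ lie in $\sF^1\cap\sW_1$.
\end{itemize}

\begin{theorem}[W\"ustholz \cite{Wus}; Huber and W\"ustholz \cite{HW}]\label{thm:hw}
For each $\sigma\in H_1(Y,D;\Q)$ there is a mixed Hodge substructure $K\subseteq H$ such that $K_\C$ is the $\C$-span of $\{\eta\in H^1_{\dR}(Y,D):\int_\sigma\eta=0\}$.
\end{theorem}

This is the Subgroup Theorem for 1-motives \cite[Chapter~9]{HW}, applied to the 1-motive of $(Y,D)$. That theorem identifies the annihilator of $\sigma$ with the de Rham cohomology of a quotient 1-motive, and $K$ is the singular cohomology of the same quotient.

\section{Positivity for Degree-1 Sequences}\label{sec:pos}

This section proves the following theorem.

\begin{theorem}\label{thm:pos}
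Positivity and Ultimate Positivity are decidable for real algebraic solutions of separated regular recurrences with rational exponents, of arbitrary order.
\end{theorem}

We split the sequence into residue classes, locate the dominant singularities of the generating function of each class, and read off the sign from the leading singular term.

\subsection{Generating functions}

\begin{lemma}\label{lem:gf}
For a real algebraic solution $u$, we have $\cF(x):=\sum_{n\ge0}u_nx^n=h(x)\int_0^xg(y)\,dy$, where $h$ and $g$ are computable algebraic functions with the following properties.
\begin{enumerate}
\item Their branches are holomorphic at every point of $\C^*$ other than the $1/\lambda_i$.
\item At $1/\lambda_i$, the functions $(1-\lambda_ix)^{1-\nu_i}h$ and $(1-\lambda_ix)^{\nu_i}g$ are holomorphic.
\item Every continuation of $\cF$ tends to $0$ as $x\to\infty$ with bounded argument.
\end{enumerate}
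\end{lemma}

\begin{proof}
The series $S(t)=\sum u_nt^{-n}$ converges for large $|t|$ by Lemma~\ref{lem:basis}. Multiplying \eqref{eq:rec} by $t^{-n}$ and summing gives $-t(AS)'+BS=tP$, where $P$ is a polynomial of degree less than $k$ determined by the initial values. Equivalently, $(AS/w)'=-P/w$. By \eqref{eq:norm}, $AS/w\to0$ as $t\to\infty$, so $S=(w/A)\int_t^\infty P/w$. We may therefore take
\[
h(x)=\frac{w(1/x)}{A(1/x)},\qquad g(x)=\frac{P(1/x)}{x^2\,w(1/x)} .
\]
The first two properties are now clear. As $x\to\infty$ we have $h=O(|x|^{-\nu_0})$ and $g=O(|x|^{\nu_0-2})$, so $\cF=O(|x|^{-\nu_0}+|x|^{-1}\log|x|)$.
\end{proof}

Compute $M\ge1$ such that $\lambda_i^M>0$ for every root of rational angle. Fix $r\in\{0,\dots,M-1\}$ and put $v_n=u_{Mn+r}$. Then
\begin{equation}\label{eq:psi}
\Psi(z):=\sum_{n\ge0}v_nz^n=\frac1M\sum_{j=1}^{M}x_j^{-r}\cF(x_j)=\sum_{j=1}^{M}h_j(z)\int_0^zg_j(y)\,dy .
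\end{equation}
Here $x_1(z),\dots,x_M(z)$ are the $M$-th roots of $z$, and $h_j=x_j^{-r}h(x_j)/M$ and $g_j\,dz=g(x_j)\,dx_j$. Each summand continues along every path in $\C^*$ that avoids
\[
\Xi=\{\lambda_1^{-M},\dots,\lambda_k^{-M}\}.
\]

\subsection{Detecting singularities}

\begin{lemma}\label{lem:sing}
Let $\xi\in\Xi$, suppose that $\Psi$ is holomorphic in $|z|<|\xi|$, and put $\tau=1-z/\xi$. It is decidable whether $\Psi$ is holomorphic at $\xi$. If it is not, one can compute $e\in\frac1N\Z$, a number $c\ne0$ and a polynomial $p_0$ such that
\begin{equation}\label{eq:lead}
\Psi=p_0+c\,T_e+O\bigl(|\tau|^{e+1/(2N)}\bigr),\qquad
T_e=\begin{cases}\tau^e&(e\notin\N),\\ \tau^e\log\tau&(e\in\N).\end{cases}
\end{equation}
The number $c$ and the coefficients of $p_0$ are explicit 1-periods, and the implied constant is computable.
\end{lemma}

\begin{proof}
Continue each summand of \eqref{eq:psi} along one polygonal path from $0$ to $\xi$, lying inside $|z|<|\xi|$ and avoiding $\Xi$ until its end. Use the principal branches of $\log\tau$ and of the powers of $\tau$. Put $e_j=\nu_i-1$ if $x_j(\xi)=1/\lambda_i$ for some $i$, and $e_j=0$ otherwise. By Lemma~\ref{lem:gf}, $\tau^{-e_j}h_j$ is holomorphic at $\xi$, and
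\[
g_j\,dz=\sum_{m\ge0}c_{jm}\tau^{m-e_j-1}\,d\tau .
\]
All Taylor coefficients here are computable algebraic numbers.

Let $\pi_j$ be the finite part of this sum with $m\le e_j$. Put $d_j=c_{j,e_j}$ if $e_j\in\N$, and $d_j=0$ otherwise. Since $\tau=1$ at $z=0$, integration gives
\[
\int_0^zg_j=C_j+d_j\log\tau+\sum_{m\ne e_j}\frac{c_{jm}\,\tau^{m-e_j}}{m-e_j},
\qquad
C_j=\int_0^\xi(g_j\,dz-\pi_j)-\sum_{0\le m<e_j}\frac{c_{jm}}{m-e_j}.
\]
The integral in $C_j$ converges, so $C_j$ is an explicit 1-period. (The same regularisation is used at order two in \cite[Section~4]{K20}.) The product of $h_j$ with the series over $m\neq e_j$ is holomorphic at $\xi$. Hence, up to a function holomorphic at $\xi$, we have $\Psi=p_1+p_2+q\log\tau$, where
\[
p_1=\sum_{e_j\notin\Z}C_jh_j,\qquad p_2=\sum_{e_j\in\Z_{<0}}C_jh_j,\qquad q=\sum_{e_j\in\N}d_jh_j .
\]
The expansion of $p_1$ contains only non-integral powers of $\tau$, while $p_2$ is meromorphic and $q$ is holomorphic. So $\Psi$ is holomorphic at $\xi$ if and only if $p_1=0$, $q=0$ and $p_2$ has no pole.

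The last condition is the vanishing of finitely many 1-periods. For the other two, compute a basis of the $\Qb$-span of the algebraic functions $h_j$. This basis remains linearly independent over $\C$, because its expansions at $\xi$ have algebraic coefficients. The coordinates of $p_1$ and $q$ in this basis are 1-periods. All three conditions are thus decidable by Theorem~\ref{thm:sow}.

If $\Psi$ is singular at $\xi$, test the coefficients of the terms $T_e$ in increasing order of $e\in\frac1N\Z$, starting from the least $e_j$, until a non-zero one is found. Let $p_0$ collect the terms $\tau^m$ with $m\in\N$ and $m\le e$. What remains has the form $\tau^{e+1/N}(f_1+f_2\log\tau)$, with $f_1,f_2$ holomorphic in $\tau^{1/N}$ on a computable disc. These functions can be bounded on a circle by numerical integration, and the maximum principle then gives the constant in \eqref{eq:lead}.
\end{proof}

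\subsection{The decision procedure}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
We treat each residue class $r$ in turn. The radius of convergence of $\Psi$ is either infinite or the modulus of a point of $\Xi$. Apply Lemma~\ref{lem:sing} to the points of $\Xi$ in order of increasing modulus.

If no singularity is found, then $\Psi$ is entire. It tends to $0$ at infinity by Lemma~\ref{lem:gf}(3), so $v_n=0$ for all $n$.

Otherwise we obtain the radius of convergence $\rho$ and all singularities on $|z|=\rho$. If the point $\rho$ is not among them, then Pringsheim's theorem \cite[Theorem~IV.6]{FS}, applied to the tails of $\pm\Psi$, shows that $v_n$ takes each sign infinitely often.

Suppose finally that $\rho$ is a singularity. Then $\rho=\lambda_i^{-M}$ for a root of rational angle. By separation, all roots of modulus $|\lambda_i|$ have rational angle, so $\rho$ is the only point of $\Xi$ on $|z|=\rho$. Rescale so that $\rho=1$, and compute $R\in(1,2]$ such that $\Xi$ has no point with $1<|z|\le R$. The function $E=\Psi-p_0-cT_e$ of \eqref{eq:lead} is holomorphic on the disc $|z|\le R$ slit along $[1,R]$. Near $1$ it is bounded as in \eqref{eq:lead}, and on the rest of the boundary it can be bounded numerically using \eqref{eq:psi}. Lemma~\ref{lem:transfer} now gives $[z^n]E=O(n^{-e-1-1/(2N)})$, with computable constants. For $n>e$ we have
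\[
[z^n]T_e=\kappa\,\frac{\Gamma(n-e)}{n!},\qquad
\kappa=\begin{cases}1/\Gamma(-e)&(e\notin\N),\\(-1)^{e+1}e!&(e\in\N).\end{cases}
\]
By Stirling's formula, $n^{e+1}v_n\to c\kappa\neq0$ at a computable rate. The limit is real, and its sign can be found numerically. We can therefore compute an index beyond which $v_n$ has this sign.

This decides Ultimate Positivity. Checking the finitely many earlier terms decides Positivity.
\end{proof}

\begin{remark}
If all roots have rational angle, then $\Xi\subset(0,\infty)$ and the oscillating case cannot occur. The procedure then computes the sign of every term, and in particular decides whether $u$ has a zero.
\end{remark}

\begin{remark}\label{rem:lrs}
Let $u\ne0$ be a rational sequence satisfying any recurrence with constant coefficients. Then $R(t)=\sum u_nt^{-n-1}$ is a rational function, and $u_n=\frac1{2\pi i}\oint t^nR\,dt$. Choose a squarefree $A\in\Q[t]$ of degree at least $2$, with $A(0)\ne0$, that vanishes at all zeros and poles of $R$ in $\C^*$. Put $w=tAR$ and $B=tAw'/w$. By \eqref{eq:exact}, a shift of $u$ satisfies a regular degree-1 recurrence with integer exponents. Removing the separation hypothesis from Theorem~\ref{thm:pos} would thus decide Positivity for all constant-coefficient recurrences, with the consequences in Diophantine approximation described in~\cite{OW}.
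\end{remark}

\section{Minimality for Degree-1 Sequences}\label{sec:min}

No separation hypothesis is needed in this section. When the minimal root exists we number it first, and write $\lambda=\lambda_1$, $\cC=\cC_1$ and $y=y^{(1)}$. The contour $\cC$ is built on the straight segment from $0$ to $\lambda$.

\begin{theorem}\label{thm:min}
Minimality is decidable for real algebraic solutions of regular recurrences with rational exponents, of arbitrary order.
\end{theorem}

\begin{proof}
The existence of a minimal root is decidable. If there is one, a non-zero solution $u$ is minimal if and only if the 1-periods $u_iy_j-u_jy_i=\int_\cC(u_it^j-u_jt^i)\,\omega$ vanish for $0\le i<j<k$. Apply Theorem~\ref{thm:sow}.
\end{proof}

The main result of the section says when this test can succeed. Define the \emph{branch points} and the \emph{poles} of the recurrence by
\[
\cB=\{s\in\Sigma:\nu_s\notin\Z\},\qquad \cP=\{s\in\Sigma:\nu_s\in\Z_{\le0}\}.
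\]
These sets are unchanged by shifts. We always have $0\notin\cP$, $\infty\in\cB\cup\cP$ and $|\cB|\ne1$. Below, $\{x\}$ denotes the fractional part of a number $x$.

\begin{theorem}\label{thm:crit}
A regular recurrence with rational exponents and minimal root $\lambda$ has a minimal solution with algebraic terms if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $\lambda\in\cP$.
\item[(b)] $\cB$ consists of $0$ and $\lambda$.
\item[(c)] $\cP$ contains no finite point, and $\cB$ contains at most one.
\item[(d)] $\cP$ is empty, $0$ and $\lambda$ lie in $\cB$, and for every integer $r$ coprime to $N$,
\begin{equation}\label{eq:inter}
\sum_{s\in\cB}\{r\nu_s\}\ \text{ equals }\ 1\ \text{ or }\ |\cB|-1 .
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{eq:inter} is automatic for $|\cB|=3$. For $|\cB|\ge4$ it is the known criterion for finite monodromy of the Gauss and Lauricella systems. It gives Schwarz's list when $|\cB|=4$, and it has no solutions when $|\cB|\ge7$; see \cite{CW}.

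Let $V$ be the $\Qb$-span of the numbers $y_n$. Then
\[
V=\Bigl\{\int_\cC P\omega:P\in\Qb[t]\Bigr\}\neq0,
\]
and an algebraic minimal solution exists if and only if $\dim V=1$. Replacing $u_n$ by $\lambda^{-n}u_n$, we assume that $\lambda=1$. All other roots then have modulus at least $1$. In case (a), each $y_n$ is $2\pi i$ times an algebraic residue, so $\dim V=1$. We assume from now on that $1\notin\cP$.

\subsection{A cyclic cover}

Let $X$ be the smooth projective curve with function field $\Qb(t,w)$. The map $t\colon X\to\mathbb P^1$ is a cyclic cover of degree $N$, ramified exactly above $\cB$. Its group $G$ acts on $w$ through a faithful character $\chi$. The faithful characters of $G$ are the $\chi^r$ with $r$ coprime to $N$, and a superscript will denote the corresponding eigenspace. Put
\[
Y=X\setminus t^{-1}(\cP\cup\{\infty\}),\qquad D=t^{-1}(0)\cup t^{-1}(1),
\]
and let $H=H^1(Y,D;\Q)$ and $H_{\dR}=H^1_{\dR}(Y,D)$. Let $\sigma$ be the lift of $[0,1]$ given by the principal branch of $w$.

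\begin{lemma}\label{lem:V}
We have $V=\{\int_\sigma\eta:\eta\in H_{\dR}^\chi\}$.
\end{lemma}

\begin{proof}
If $P\omega$ is regular on $Y$, then $\int_\cC P\omega$ is $\int_\sigma P\omega$ times a fixed non-zero algebraic number. That number is $1$ if $\cC$ is an arc, and $1-e^{2\pi i\nu_1}$ if $\cC$ is a loop.

Let $P$ be any polynomial. On $Y$, the form $P\omega$ can have poles only above characteristic roots $s\in\cB$. The operator $T\mapsto tAT'+BT$ sends $(t-s)^m$ to $sA'(s)(m+\nu_s)(t-s)^m$ plus higher terms, and $m+\nu_s\neq0$. So we can choose a polynomial $T$ such that $P-tAT'-BT$ vanishes to high order at all these roots. By \eqref{eq:exact}, the form $P\omega-d(Tw)$ is then regular on $Y$, and it has the same integral over $\cC$ as $P\omega$. This proves one inclusion.

Conversely, let $\eta$ be a regular differential on $Y$ in the $\chi$-eigenspace. On the affine curve $X\setminus t^{-1}(\infty)$ we can prescribe finitely many Laurent coefficients of a function at finitely many points. So there is $f\in\mathcal O(Y)$ with two properties.
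\begin{itemize}
\item At each point of $Y$ above $\Sigma$, the function $f$ vanishes and $\eta-df$ vanishes to high order.
\item Above each finite point of $\cP$, the form $\eta-df$ has at most simple poles.
\end{itemize}
Both properties survive projection of $f$ to the $\chi$-eigenspace. After this projection, $(\eta-df)/\omega$ is $G$-invariant, hence a rational function of $t$. It has no finite pole, because $\omega$ has zeros only above $\Sigma$ and has poles above the finite points of $\cP$. So the class of $\eta$ is represented by a form $P\omega$ that is regular on $Y$.
\end{proof}

\begin{lemma}\label{lem:Q}
There is a $G$-equivariant quotient $Q$ of the mixed Hodge structure $H$ with the following properties.
\begin{enumerate}
\item Only faithful characters occur in $Q_\C$, each with multiplicity $\dim V$.
\item If $\psi$ is faithful and $\eta\in H_\C^\psi$ has $\int_\sigma\eta\ne0$, then $\eta$ has non-zero image in $Q_\C$.
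\item If $\dim V=1$, then $Q$ is pure.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $K$ from Theorem~\ref{thm:hw} and put $K'=\bigcap_{g\in G}g^*K$. Let $Q$ be the summand of $H/K'$ cut out by the idempotent of $\Q[G]$ that belongs to the faithful characters. An eigenvector of $G$ lies in $K'_\C$ if and only if it lies in $K_\C$. Since $\int_\sigma$ vanishes on $K_\C$, we obtain (2).

Both $K_\C$ and $H^\chi_\C$ are spanned by algebraic de Rham classes. Hence their intersection is spanned by the kernel of $\int_\sigma$ on $H^\chi_{\dR}$, and Lemma~\ref{lem:V} gives $\dim Q_\C^\chi=\dim V$. Each weight-graded piece of $Q$ is a rational representation of $G$, so all faithful characters occur in it with the same multiplicity. This proves (1) and (3).
\end{proof}

\subsection{Non-vanishing integrals}

The next lemma is where we use that $\sigma$ lies above a real segment. For $r$ coprime to $N$, put
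\[
\mu_s=\{-r\nu_s\},\qquad m(r)=\sum_{s\in\Sigma}\mu_s\in\N,\qquad h_r=t^{-\mu_0}\prod_{i=1}^k(1-t/\lambda_i)^{-\mu_{\lambda_i}} .
\]
Then $m(r)+m(-r)=|\cB|$, and $m(r)\ge1$ unless $\cB$ is empty. The function $h_r$ is $w^r$ times a rational function of $t$, so it lies in the $\chi^r$-eigenspace.

Since each $\mu_s<1$, the form $h_r\,dt$ is regular above every finite point. At infinity, with $x=1/t$, it is a unit times $x^{m(r)-\mu_\infty-1}\,dx/x$. It follows that the differentials regular on $X$ in the $\chi^r$-eigenspace are exactly the forms
\begin{equation}\label{eq:hol}
P\,h_r\,dt,\qquad P\text{ a polynomial with }\deg P\le m(r)-2 .
\end{equation}

\begin{lemma}\label{lem:nonzero}
Let $r$ be coprime to $N$. In each of the following cases, the indicated space contains a class $\eta$ in the $\chi^r$-eigenspace with $\int_\sigma\eta\neq0$.
\begin{enumerate}
\item[(i)] The space $\sF^1\cap\sW_1$, if $m(r)\ge2$.
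\item[(ii)] The space $\sF^1$, if $\cP$ contains a finite point, or if $\infty\in\cP$ and $\cB\ne\emptyset$.
\item[(iii)] The space $\sW_0$, if $0\notin\cB$ or $1\notin\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugate roots have conjugate, and hence equal, exponents. No root lies in $(0,1)$. So $h_r>0$ on $(0,1)$. For (i), take $\eta=h_r\,dt$.

For (ii), suppose first that $s\in\cP$ is finite, and take $\eta=h_r\,dt/(t-s)$. This form is regular on $Y$ and has at most simple poles on $X$. As $s\notin[0,1]$, either the real or the imaginary part of $1/(t-s)$ has constant non-zero sign on $[0,1]$. Hence $\int_\sigma\eta\ne0$. If instead $\infty\in\cP$ and $\cB\ne\emptyset$, then $\mu_\infty=0$ and $m(r)\ge1$, so $\eta=h_r\,dt$ has at most simple poles.

For (iii), let $s$ be an end point of $[0,1]$ that is not in $\cB$, and put $f=h_r\,tA(t)/(t-s)$. This function is regular on $Y$. It is non-zero above $s$ and zero above the other end point. Take $\eta=df$.
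\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit}}

\emph{Necessity.} Suppose that $\dim V=1$. By Lemma~\ref{lem:Q}, $Q$ is pure and each $Q_\C^{\chi^r}$ is a line. Every class supplied by Lemma~\ref{lem:nonzero} maps onto a generator of the corresponding line.

Let $|\cB|\le2$, and suppose that (b) and (c) both fail. As (b) fails, (iii) applies, so $Q$ has weight $0$ and $\sF^1Q_\C=0$. As (c) fails, either there is a finite pole, or there are two finite branch points and $\infty$ is a pole. So (ii) applies, which is a contradiction.

Now let $|\cB|\ge3$. Then $m(1)\ge2$ or $m(-1)\ge2$, so $Q$ has weight $1$ by (i). Hence (iii) cannot apply, that is, $0,1\in\cB$. In weight $1$ we have $\sF^1\cap\overline{\sF^1}=0$. The lines $Q_\C^{\chi^r}$ and $Q_\C^{\chi^{-r}}$ are complex conjugate, so they cannot both lie in $\sF^1$. By (ii), $\cP$ is empty. By (i), $m(r)=1$ or $m(-r)=1$ for each $r$, which is \eqref{eq:inter}. Thus (d) holds.

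\medskip
\emph{Sufficiency.} In case (b), the form $t^n\omega$ is single-valued and meromorphic outside $[0,1]$, and $\cC$ may be replaced by a closed contour around this segment. The residue theorem gives $y_n\in2\pi i\,\Qb$.

In case (c), the form $t^n\omega$ is either polynomial or a linear combination of forms $(t-s)^{\nu_s+m-1}dt$ with $m\in\N$ and $\nu_s\notin\Z$. It therefore has an algebraic primitive, and $y_n\in\Qb$.

In case (d), every point of $D$ and of $X\setminus Y$ has a non-trivial stabiliser in $G$. So no faithful character occurs in the permutation representations on these sets, and the faithful part $H'$ of $H$ is that of $H^1(X;\Q)$. By \eqref{eq:inter} and \eqref{eq:hol}, for each $r$ one of $\chi^r$ and $\chi^{-r}$ does not occur in $H^{1,0}(X)$. Thus each eigenspace of $H'_\C$ has a single Hodge type, and every $G$-stable subspace of $H'$ is a Hodge substructure.

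Apply this to the subspace $K''\subseteq H'$ of classes that vanish on $g\sigma$ for all $g\in G$. It is the first cohomology of a quotient of the Jacobian of $X$. Such quotients are defined over $\Qb$, so $K''_\C$ is spanned by algebraic de Rham classes. Its $\chi$-eigenspace is the kernel of $\int_\sigma$ on $H_\C^\chi$, which has codimension at most $1$. Hence the kernel of $\int_\sigma$ on $H^\chi_{\dR}$ also has codimension at most $1$, and Lemma~\ref{lem:V} gives $\dim V=1$. \qed

\subsection{Gauss's continued fraction}

Wolfart applied W\"ustholz's theorem to these cyclic covers in order to study hypergeometric values~\cite{Wol}. As reported in \cite{Wal}, he also obtained the transcendence of Gauss's continued fraction at almost all algebraic arguments. Our argument shows that in the irreducible case there are no exceptions in the cut plane.

\begin{corollary}\label{cor:gauss}
Let $a,b,c\in\Q$, with $c\notin\Z_{\le0}$ and with none of $a,b,c-a,c-b$ an integer. Suppose that $F(z)={}_2F_1(a,b;c;z)$ is not an algebraic function. Then $F(z)$ and $F'(z)$ are linearly independent over $\Qb$ for every non-zero algebraic $z\in\C\setminus[1,\infty)$. In particular $F(z)\neq0$, and
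\[
{}_2F_1(a,b+1;c+1;z)\big/{}_2F_1(a,b;c;z)
\]
is transcendental.
\end{corollary}

\begin{proof}
Take $w=t^{b+m}(1-t)^{c-b}(1-zt)^{1-a}$ with $m\in\N$ large. The roots are $1$ and $1/z\notin[0,1]$, all four exponents are non-integral, and $\cP=\emptyset$. Let $\cC$ be the loop around $1$ built on $[0,1]$. Lemmas~\ref{lem:V} and~\ref{lem:Q} hold for these data, since their proofs use neither the minimality of the root $1$ nor the reality of the coefficients.

Lemma~\ref{lem:nonzero}(i) also holds. Indeed, the argument of $1-zt$ on $[0,1]$ stays in a closed interval of length less than $\pi$, so the values of $h_r$ on $(0,1)$ lie in an open half-plane bounded by a line through $0$. As above, $V\ne0$, and $\dim V=1$ implies \eqref{eq:inter}.

By Euler's integral in its loop form, $V$ is a fixed multiple of the $\Qb$-span of the numbers ${}_2F_1(a,b+n;c+n;z)$ with $n\ge m$. These lie in $\Qb F(z)+\Qb F'(z)$, by the hypergeometric equation and the identity \cite[\S15.5]{DLMF}
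\[
\frac{d^n}{dz^n}\bigl((1-z)^{b+n-1}F\bigr)=(-1)^n\frac{(b)_n(c-a)_n}{(c)_n}\,(1-z)^{b-1}\,{}_2F_1(a,b+n;c+n;z).
\]
So linear dependence of $F(z)$ and $F'(z)$ forces $\dim V=1$. Condition \eqref{eq:inter} then says that $\{rb\}+\{r(c-b)\}+\{-ra\}+\{r(a-c)\}$ is $1$ or $3$ for every $r$ coprime to $N$. Equivalently, $\{rc\}$ always lies strictly between $\{ra\}$ and $\{rb\}$. By the Landau--Errera criterion (see \cite[\S2.1.3]{BCR}), $F$ is then algebraic, contrary to assumption. The last assertion follows from the displayed identity with $n=1$.
\end{proof}

\subsection{A counterexample to Zudilin's conjecture}

Consider a second-order recurrence whose normalised coefficients tend to rational limits, with characteristic roots satisfying $0<|\lambda_1|<|\lambda_2|$. Suppose that it has two rational solutions whose ratios of consecutive terms tend to $\lambda_1$ and $\lambda_2$. Zudilin \cite[Section~4]{Zud} conjectured that $\lambda_1$ and $\lambda_2$ are rational, provided that the common denominators of both solutions grow at most geometrically. In a footnote he suggested the variant in which this proviso is replaced by the assumption that the coefficients lie in $\Q(n)$. That variant is the one used in \cite{K20}. Case (d) of Theorem~\ref{thm:crit} contains a counterexample, which can be checked directly.

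\begin{proposition}\label{prop:zud}
Both forms of the conjecture are false. Moreover, the solution of
\begin{equation}\label{eq:cex}
7(3n+5)\,u_{n+2}=27(2n+3)\,u_{n+1}-7(3n+4)\,u_n
\end{equation}
with $u_0=7$ and $u_1=3$ is minimal, although the characteristic roots are $(9\pm4\sqrt2)/7$.
\end{proposition}

\begin{proof}
Define $f,\tilde f\in\Q[[x]]$ by
\[
f^3-6f=9-x,\quad f(0)=3,\qquad \tilde f^{\,2}=f^2-8,\quad\tilde f(0)=1 .
\]
Both series are algebraic, so their denominators grow at most geometrically, by Eisenstein's theorem. Writing $9-x=4\sqrt2\cosh\theta$, we have $f=2\sqrt2\cosh(\theta/3)$ and $\tilde f=2\sqrt2\sinh(\theta/3)$. Hence both satisfy $(x^2-18x+49)f''+(x-9)f'-f/9=0$, and both coefficient sequences satisfy
\[
49(n+1)(n+2)\,c_{n+2}=9(n+1)(2n+1)\,c_{n+1}-\bigl(n^2-\tfrac19\bigr)c_n .
\]
This recurrence has the irrational characteristic roots $1/(9\pm4\sqrt2)$. By Poincar\'e's theorem, $c_{n+1}/c_n$ tends to one of them for each non-zero solution.

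The only singular point of the differential equation in $|x|<9+4\sqrt2$ is $9-4\sqrt2$, which corresponds to $\theta=0$. There $f$ is holomorphic, being even in $\theta$, while $\tilde f$ is not. So the ratio tends to $1/(9+4\sqrt2)$ for $f$, and to $1/(9-4\sqrt2)$ for $\tilde f$. This disproves both forms of the conjecture.

The coefficients of $f$ begin $3,-1/21,-1/1029$. Put $u_n=-147\cdot7^n(n+1)!\,c_{n+1}/(2/3)_n$. Substitution gives \eqref{eq:cex} with $u_0=7$ and $u_1=3$. Finally $u_{n+1}/u_n\to(9-4\sqrt2)/7$, so $u$ is minimal.
\end{proof}

The exponents of \eqref{eq:cex} at $0,\lambda_1,\lambda_2,\infty$ are $4/3,\,1/6,\,1/6,\,-5/3$, and they satisfy \eqref{eq:inter}.

\section{Second-Order Recurrences with a Repeated Root}\label{sec:rep}

We now leave the regular case and consider
\begin{equation}\label{eq:rep}
(n+\alpha)u_{n+2}=(2n+\alpha+\gamma+x)u_{n+1}-(n+\gamma)u_n,
\end{equation}
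with $\alpha,\gamma\in\Q$ and $x>0$ algebraic. In \cite{K20} this family leads to exponential periods, whereas the range $x\le0$ is elementary.

\begin{theorem}\label{thm:rep}
Fix the classes of $\alpha$ and $\gamma$ modulo $\Z$, with $\alpha-\gamma\notin\Z$. There is at most one algebraic $x>0$ for which a recurrence \eqref{eq:rep} in these classes has an algebraic minimal solution.

Consequently, for each $N$ there exists an algorithm that decides Positivity, Ultimate Positivity and Minimality for real algebraic solutions of all recurrences \eqref{eq:rep} with $\alpha,\gamma\in\frac1N\Z$ and $\alpha-\gamma\notin\Z$.
\end{theorem}

The algorithm contains a finite table of exceptions. We expect the table to be empty, but we cannot compute it from $N$.

The proof compares two values of $x$ in order to eliminate the gamma factors from a connection formula. Disjunctive results obtained from E-functions in a similar way go back to Mahler~\cite{Mah}; see also Rivoal~\cite{Riv}. We use the following refinement of the Siegel--Shidlovskii theorem.

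\begin{theorem}[Beukers \cite{Beu}]\label{thm:beu}
Let $(G_1,\dots,G_m)$ be a vector of E-functions that solves a first-order linear differential system over $\Qb(z)$ with no pole at $z=1$. Every relation $\sum p_iG_i(1)=0$ with $p_i\in\Qb$ is the value at $z=1$ of an identity $\sum P_i(z)G_i(z)=0$ with $P_i\in\Qb[z]$ and $P_i(1)=p_i$.
\end{theorem}

Let $U(a,b,x)$ be Tricomi's solution of Kummer's equation $x\phi''+(b-x)\phi'-a\phi=0$. The facts about it that we use are in \cite[Chapter~13]{DLMF}.

\begin{proposition}\label{prop:U}
Let $a,b\in\Q$ with $b\notin\Z$, $a>0$ and $a-b+1>0$. There is at most one algebraic $x>0$ at which $U(a,b,x)$ and its derivative are linearly dependent over $\Qb$.
\end{proposition}

\begin{proof}
We work on the Riemann surface of the logarithm and put $\vartheta=x\,d/dx$. Kummer's equation has the basis $f={}_1F_1(a;b;x)$ and $g=x^{1-b}\,{}_1F_1(a-b+1;2-b;x)$. It also has the solutions
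\[
U_0=U(a,b,x),\qquad U_1=e^xU(b-a,b,e^{-\pi i}x),\qquad U_2=U(a,b,e^{-2\pi i}x).
\]
We have $U_0=c_1f+c_2g$, where $c_1=\Gamma(1-b)/\Gamma(a-b+1)$ and $c_2=\Gamma(b-1)/\Gamma(a)$ are both non-zero. Hence $U_2=c_1f+e^{2\pi ib}c_2g$ is independent of $U_0$. For all parameters $a',b'$, we have $U(a',b',x)\sim x^{-a'}$ as $x\to\infty$ in $|\arg x|\le\pi$, and the derivative has polynomial growth there. In particular $U_1$ is also independent of $U_0$.

Suppose that $x_1<x_2$ are two points as in the statement. For $j=1,2$, let $L_j(\phi)$ be a non-zero algebraic linear form in $\phi(x_j)$ and $(\vartheta\phi)(x_j)$ such that $L_j(U_0)=0$. Then $L_1(f)L_2(g)-L_1(g)L_2(f)=0$. This is a $\Qb$-linear relation among the values at $z=1$ of the four functions
\[
G_{pq}(z)=z^{b-1}\bigl[(\vartheta^pf)(x_1z)\,(\vartheta^qg)(x_2z)-(\vartheta^pg)(x_1z)\,(\vartheta^qf)(x_2z)\bigr],\qquad p,q\in\{0,1\}.
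\]
These are E-functions, and they solve a system whose only finite pole is $0$. Theorem~\ref{thm:beu} gives polynomials $P_{pq}$ such that the bilinear map on solutions
\[
\ell(\phi,\psi)(z)=\sum_{p,q}P_{pq}(z)\,(\vartheta^p\phi)(x_1z)\,(\vartheta^q\psi)(x_2z)
\]
satisfies $\ell(f,g)=\ell(g,f)$ and $\ell(\phi,\psi)(1)=L_1(\phi)L_2(\psi)$. Since $f,g$ is a basis, $\ell$ is symmetric.

Consider $\Phi(z)=e^{-x_1z}\ell(U_1,U_0)(z)=e^{-x_1z}\ell(U_0,U_1)(z)$ on the half-plane $\operatorname{Im}z\ge1$, with $0<\arg z<\pi$. For a suitable integer $C$, the first expression is $O(|z|^C)$, and the second is $O(|z|^Ce^{(x_2-x_1)\operatorname{Re}z})$. So $z^{-C}\Phi$ is bounded and holomorphic on the half-plane, and it decays exponentially along the left half of the boundary. Its logarithmic integral over the boundary is therefore $-\infty$, which forces $\Phi=0$ \cite[Chapter~III]{Koo}.

The same argument on $\operatorname{Im}z\le-1$, with $\pi<\arg z<2\pi$, gives $\ell(U_2,U_1)=0$. Thus $\ell(\phi,U_1)=0$ for every solution $\phi$. Evaluating at $z=1$ gives $L_2(U_1)=0$. Now $L_2$ vanishes on the basis $U_0,U_1$, which is impossible at the ordinary point $x_2$.
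\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
After a shift we have $\gamma>0$ and $\alpha>1$. For $p,q>0$ put
\[
I(p,q)=\int_0^\infty s^{p-1}(1+s)^{-q}e^{-xs}\,ds=\Gamma(p)\,U(p,p-q+1,x).
\]
The substitution $t=s/(1+s)$ gives
\[
y_n:=I(n+\gamma,n+\alpha-1)=\int_0^1t^{n+\gamma-1}(1-t)^{\alpha-\gamma-2}e^{-xt/(1-t)}\,dt .
\]
This sequence is positive and decays faster than any power of $n$. It solves \eqref{eq:rep}, as one sees by integrating the derivative of $t^{n+\gamma}(1-t)^{\alpha-\gamma}e^{-xt/(1-t)}$.

For a real solution $u$, put $\Delta=y_0u_1-y_1u_0$. Then
\[
\frac{u_{n+1}}{y_{n+1}}-\frac{u_n}{y_n}=\frac{\Delta}{y_ny_{n+1}}\prod_{m<n}\frac{m+\gamma}{m+\alpha}.
\]
If $\Delta\ne0$, it follows that $u_n/y_n$ is monotone and tends to $\operatorname{sign}(\Delta)\,\infty$. So $y$ is minimal, and all three problems reduce to finding the sign of $\Delta$. The numbers $y_0$ and $y_1$ can be approximated to any precision, so it suffices to decide whether $\Delta=0$.

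Let $\mathbf I(p,q)$ be the vector $(I(p,q),\partial_xI(p,q))$. We have
\[
x\,\partial_xI(p,q)=q\,I(p+1,q+1)-p\,I(p,q),\qquad I(p+1,q)=-\partial_xI(p,q).
\]
The first identity relates $(y_0,y_1)$ to $\mathbf I(\gamma,\alpha-1)$ by an explicit invertible matrix over $\Q(x)$. Combined with \eqref{eq:rep}, it relates $\mathbf I(p+1,q+1)$ to $\mathbf I(p,q)$ in the same way. The second identity and Kummer's equation do so for $\mathbf I(p+1,q)$ and $\mathbf I(p,q)$. All these matrices are defined and invertible at every $x>0$.

Hence $(y_0,y_1)$ is a computable invertible algebraic transform of $\mathbf I(p_0,q_0)$, where $p_0,q_0\in(0,1]$ represent the classes of $\gamma$ and $\alpha$. By Proposition~\ref{prop:U}, the entries of $\mathbf I(p_0,q_0)$ have an algebraic ratio for at most one algebraic $x>0$. This proves the first assertion.

For a given $N$ there are at most $N^2$ classes. For each of them the algorithm stores the exceptional $x$, if there is one, together with the algebraic ratio. At a stored value it computes $y_1/y_0$ exactly. At any other value, $y_1/y_0$ is transcendental, so $\Delta\ne0$ for every non-zero algebraic solution.
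\end{proof}

\section{Conclusions}\label{sec:concl}

For regular degree-1 recurrences with rational exponents, Minimality is decidable at every order, and so is Positivity under the separation hypothesis. Outside the four cases of Theorem~\ref{thm:crit}, no algebraic solution is minimal.

The natural goal is decidability for all second-order, degree-1 sequences, and we have not reached it. Among recurrences with rational coefficients, two obstacles remain.

The first is a pair of irrational real roots with irrational exponents. An example is
\[
(n+1)u_{n+2}=(n+2)u_{n+1}+(n+1)u_n,
\]
whose exponents at the roots are $\pm1/\sqrt5$. The minimal solution is then no longer given by 1-periods in any way that we know. Proposition~\ref{prop:zud} shows that irrationality of the roots does not by itself exclude a rational minimal solution.

The second is the family \eqref{eq:rep}, together with the recurrences that reduce to it in \cite{K20}. Here Theorem~\ref{thm:rep} is not uniform in $N$, and it omits the logarithmic case $\alpha-\gamma\in\Z$. For $\alpha=\gamma=x=1$, the minimal solution has $y_1/y_0=1-\delta$, where $\delta=\int_0^\infty e^{-s}(1+s)^{-1}ds$ is the Euler--Gompertz constant. An analogue of Theorem~\ref{thm:crit} for this family would therefore settle whether $\delta$ is transcendental, and even its irrationality is open.

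\appendix
\section{An Effective Transfer Lemma}

The following is the transfer theorem of Flajolet and Odlyzko \cite[Theorem~VI.3]{FS}, with its constants made explicit in the form that we need.

\begin{lemma}\label{lem:transfer}
Let $1<R\le2$, $0<\varepsilon<R-1$ and $\beta\in\Q$. Let $E$ be holomorphic on the disc $|z|<R$ slit along $[1,R)$. Suppose that $E$ is continuous up to the circle and up to each side of the slit, except at $1$. Suppose also that $|E(z)|\le K|1-z|^\beta$ on that boundary and for $|1-z|\le\varepsilon$. Then, for $n\ge\max(2,1/\varepsilon)$,
\[
\bigl|[z^n]E\bigr|\le K\Bigl(8+\frac1\pi\int_1^\infty s^\beta e^{-s/2}\,ds\Bigr)n^{-\beta-1}+K\max\bigl((R-1)^\beta,(R+1)^\beta\bigr)R^{-n}.
\]
\end{lemma}

\begin{proof}
Apply Cauchy's formula on the contour formed by the circle $|1-z|=1/n$, the two sides of $[1+1/n,R]$, and the circle $|z|=R$. On the small circle $|z|^{-n-1}\le8$, so it contributes at most $8Kn^{-\beta-1}$. Since $1+s\ge e^{s/2}$ on $[0,1]$, the two sides contribute at most $\frac K\pi\int_{1/n}^\infty s^\beta e^{-ns/2}\,ds$. The large circle gives the last term.
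\end{proof}

\end{document}
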